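\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\deltwo}{\Delta^0_2}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\uh}{\mathord{\upharpoonright}}

\title{On Reals that Cannot Be Compressed\\ Down to Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite string can be recovered from a program whose length is its Kolmogorov complexity. The analogue for a real $X$ would be a single oracle whose first $K(X\uh n)+O(1)$ bits compute $X\uh n$, for every $n$. Barmpalias and Lewis-Pye showed that $K(X\uh n)+\log n+O(1)$ bits always suffice. We show that a logarithmic term is necessary. There is a real $X$ such that every computation of $X$ from any oracle uses at least $K(X\uh n)+\frac12\log n-2\log\log n$ bits for infinitely many $n$. The worst-case redundancy of coding reals down to their complexity is therefore $\Theta(\log n)$. We then turn to reals of very low complexity. Every $K$-trivial real has a code of bounded redundancy, but the $\deltwo$-bounded $K$-trivial reals with no such code are cofinal in the Turing degrees.
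\end{abstract}

\section{Introduction}

The prefix-free complexity $K(\sigma)$ of a binary string $\sigma$ is the length of its shortest self-delimiting description. The information in a real $X$ is usually measured by the function $n\mapsto K(X\uh n)$. The real is Martin-L\"of random when this function is at least $n-O(1)$, and $K$-trivial when it is at most $K(n)+O(1)$. Herbert \cite{herbert} studied the class $\KT(\deltwo)$ of \emph{$\deltwo$-bounded $K$-trivial} reals, those $A$ such that
\[
K(A\uh n)\le K(n)+f(n)+O(1)
\]
for every $\deltwo$ order $f$. Here an order is a nondecreasing unbounded function. He showed that every real is computable from a member of this class. So information can be diluted almost without limit.

This paper concerns the opposite operation. Each initial segment of $X$ has a shortest description, but these descriptions need not have anything to do with one another. Can they be replaced by the initial segments of one real, which then holds the information in $X$ with all the dilution removed?

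We first fix notation. We write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$, and juxtaposition denotes concatenation. Logarithms are to base $2$, and $\mu$ is the uniform measure on $2^\omega$. For a Turing functional $\Phi$ and a string $p$, we write $\sigma\preceq\Phi^p$ if $\Phi$ computes every bit of $\sigma$ from the oracle $p$ without querying a position $\ge|p|$. This relation is recursively enumerable (r.e.), and it is consistent:
\begin{equation}\label{cons}
\text{if $\sigma\preceq\Phi^p$, $\tau\preceq\Phi^q$ and $p,q$ are comparable, then so are $\sigma,\tau$.}
\end{equation}
Put $\mu_\Phi(\rho)=\mu\{Y:\rho\preceq\Phi^Y\}$. These numbers are uniformly left-r.e., and their sum over pairwise incomparable strings is at most $1$. We use the Coding Theorem in the following form: if $m(\sigma)\ge0$ is uniformly left-r.e.\ and $\sum_\sigma m(\sigma)<\infty$, then $K(\sigma)\le-\log m(\sigma)+O(1)$. For this and other standard facts see \cite{dh}.

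\begin{definition}
A \emph{code} for a real $X$ is a pair $(\Phi,Y)$ with $\Phi^Y=X$. Its \emph{use} $u(n)$ is the least $k$ such that $X\uh n\preceq\Phi^{Y\uh k}$, and its \emph{redundancy} is $u(n)-K(X\uh n)$. The code is \emph{optimal} if its redundancy is bounded above.
\end{definition}

We use the same notation $u(n)$ when $\Phi^Y$ is only known to extend a finite string of length at least $n$.

Ku\v cera \cite{kucera} and G\'acs \cite{gacs86} showed that every real has a code whose oracle is Martin-L\"of random. Ryabko \cite{ryabko} and Doty \cite{doty} related the best asymptotic rate $u(n)/n$ to effective dimension. The best upper bound that we know is the following; see also the survey \cite{bs}.

\begin{thm}[Barmpalias and Lewis-Pye \cite{blp}]\label{upper}
Every real $X$ has a code, with a Martin-L\"of random oracle, such that $u(n)\le K(X\uh n)+\log n+O(1)$.
\end{thm}

They also showed that the term $\log n$ can be dropped if $K(X\uh n)$ is replaced by a recursive upper bound for it. This leaves the question of whether every real has an optimal code. To our knowledge no unbounded lower bound on the redundancy was known. The lower bounds for coding into random oracles, including the recent one of Barmpalias and Liu \cite{bl}, compare the use with $n$ and depend on the oracle being random.

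We answer the question negatively, and show that Theorem~\ref{upper} has the right order of magnitude. There are reals all of whose codes, random or not, have redundancy at least
\[
\tfrac12\log n-2\log\log n
\]
infinitely often. We do not determine the best coefficient of $\log n$, which lies between $\frac12$ and $1$.

The closest earlier argument is G\'acs's separation of monotone complexity from a priori complexity \cite{gacs83}, later strengthened by Day \cite{day}. From its presentation as a game in \cite{suv} we take the idea of giving weight only to those nodes for which the opponent has not reserved space. That theorem concerns single strings, and each single string does have a monotone description of length $K(\sigma)+O(1)$. Our lower bound comes instead from the requirement that the descriptions be nested. This lets us make reserved space permanently unavailable to other parts of the tree, and so obtain a loss polynomial in its depth.

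In Section 2 we give the finite construction on which the lower bounds rest. In Section 3 we derive the logarithmic bound. In Section 4 we show that optimal codes exist for $K$-trivial reals but can fail to exist in $\KT(\deltwo)$. Section 5 lists some open questions.

\section{Forcing Long Codes}

Fix a functional $\Phi$. A \emph{request} is a pair $(\sigma,k)$, and its \emph{weight} is $2^{-k}$. A string or real $p$ \emph{meets} the request if $\sigma\preceq\Phi^{p\uh k}$. Throughout we put
\[
\ell(r)=6r+7r4^r .
\]
The next theorem says that, on a tree of depth $\ell(r)$, a measure about $2^r$ times the total weight of the requests may be needed to meet them along every path.

\begin{thm}\label{game}
Uniformly in an index for $\Phi$, a string $\rho$, and integers $r\ge2$ and $i\ge0$, we can enumerate a finite set $\mathcal R$ of requests with the following properties.
\begin{enumerate}
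\item If $(\sigma,k)\in\mathcal R$, then $\rho\preceq\sigma$ and $|\rho|<|\sigma|\le|\rho|+\ell(r)$.
\item The total weight of $\mathcal R$ is at most $40\cdot2^{-i-r}$.
\item If $\mu_\Phi(\rho)\le2^{-i}$, then there is $x\succeq\rho$ of length $|\rho|+\ell(r)$ such that no real meets all the requests $(\sigma,k)\in\mathcal R$ with $\sigma\preceq x$.
\end{enumerate}
\end{thm}

\begin{proof}
We describe the idea first. Think of the oracle space as memory in which an opponent must store the leaves of a tree. We produce leaves above $B$ incomparable nodes, in an order that he cannot predict. He may keep a partly empty block of memory for each of these nodes. If he does, we stop, and he has wasted about $1/B$ of the weight of the leaves. Otherwise he mixes leaves from different nodes in the same blocks. We then request short descriptions of the nodes themselves. This costs us about $1/B$ of the weight of the leaves, and it forces him to store all the leaves again. We nest this dilemma $B^2$ times, and either choice accumulates to a loss of order $B$.

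Put $B=2^r\ge4$ and $h=B^2$. For $0\le j\le h$ put
\[
k_j=i+3r(h+1-j),\qquad s_j=2^{-k_j}.
\]
Thus $s_j=B^3s_{j-1}$ and $s_h=2^{-i}B^{-3}$.

The construction uses procedures $P_j(\tau)$ for $j\le h$, and we call $\tau$ the \emph{root} of the run. The roots of runs of $P_0$ are called \emph{leaves}. A \emph{witness} for a leaf $x$, at a given moment, is a string of length $k_0$ that meets all the requests $(\sigma,k)$ with $\sigma\preceq x$ made up to that moment. We can search for a witness effectively. While a search is in progress nothing else happens, and the search may never end. Whatever happens in a called run also counts as happening during the run that called it.

\medskip\noindent
\textbf{Procedure $P_0(x)$.} Request $(x,k_0)$. Search for a witness for $x$, and return when one is found.

\medskip\noindent
\textbf{Procedure $P_j(\tau)$, for $j\ge1$.} The \emph{branches} of the run are the $B$ strings $\tau a$ with $|a|=r$. Its \emph{blocks} are the initial segments of length $k_j$ of the witnesses found so far during the run. A branch \emph{owns} a block if one of these witnesses extends the block and was found for a leaf extending the branch. A block is \emph{private} if it has exactly one owner, and \emph{shared} otherwise. A shared block stays shared.

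Let $W$ be the total weight of the requests made so far by runs of $P_0$ during this run. Let $D$ be the total weight of all the other requests made so far during the runs that it has called.
\begin{enumerate}
\item Request $(\tau,k_j)$.
\item While $W+D<4B^2s_j$ and some branch owns no private block, do the following. Take the first such branch $\tau a$ and the first string $d$ of length $6r$ not yet used by this run. Call $P_{j-1}(\tau ad)$ and wait for it to return.
\item When the loop ends, there are three cases.
\begin{enumerate}
\item If every branch owns a private block, return.
\item Otherwise, if $W<B^2s_j$, return.
\item Otherwise, request $(\tau a,k_j)$ for every branch $\tau a$. Then search again for a witness for each leaf of this run, one leaf after another. Return when all have been found.
\end{enumerate}
\end{enumerate}

\noindent
\textbf{Construction.} While the total weight of the requests is at most $32\cdot2^{-i}/B$, take a new string $d$ of length $6r$, call $P_h(\rho d)$, and wait for it to return. Let $\mathcal R$ be the set of all requests made.

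\medskip
Every leaf has length $|\rho|+6r+7rh=|\rho|+\ell(r)$, so property 1 holds. We now verify the other two.

\begin{lemma}\label{weight}
The requests made during a run of $P_j$ have total weight between $s_j$ and $8B^2s_j$, whether or not the run returns. The supply of strings $d$ is never exhausted. The set $\mathcal R$ is finite and has weight at most $40\cdot2^{-i}/B$.
\end{lemma}

\begin{proof}
The lower bound comes from the first request of the run. The upper bound is clear for $j=0$. For $j\ge1$, induction shows that each call adds at most $8B^2s_{j-1}\le2s_j$ to $W+D$. The run itself makes at most $B+1$ requests, each of weight $s_j$. So the total is at most $(4B^2+B+3)s_j\le8B^2s_j$.

Each call adds at least $s_{j-1}$ to $W+D$. So the run makes at most $4B^5\le B^6$ calls, and there are $B^6$ strings of length $6r$. In the same way, the construction calls $P_h$ at most $32B^2+1\le B^6$ times. The total weight is at most $32\cdot2^{-i}/B+8B^2s_h=40\cdot2^{-i}/B$.
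\end{proof}

The \emph{footprint} of a run of $P_j(\tau)$ is the set of reals that extend $p\uh k_j$ for some witness $p$ found during the run. We identify a block with the set of reals extending it, so that for $j\ge1$ the footprint is the union of the blocks. The request $(\tau,k_j)$ is made before any of these witnesses is sought. Hence the footprint is contained in $\{Y:\tau\preceq\Phi^Y\}$, and by \eqref{cons} runs with incomparable roots have disjoint footprints. Since $k_j<k_{j-1}$, the footprint of a called run is contained in that of its caller.

\begin{lemma}\label{shared}
Consider a run of $P_j$, $j\ge1$, at the end of its loop. If one of the runs it called was not the last to be called on its branch, then the footprint of that run lies in the union of the shared blocks.
\end{lemma}

\begin{proof}
After the called run returned, its branch owned every block meeting its footprint. When the next run was called on that branch, the branch owned no private block. So all these blocks were shared by then.
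\end{proof}

Put $\gamma=1/(32B)$. Suppose that a run of $P_j$ has returned. Let $W$ be the weight of the requests made during it by runs of $P_0$, and let $D^*$ be the weight of all the other requests made during it, including its own if $j\ge1$. The \emph{value} of the run is
\[
v=\gamma\bigl(jW+(2h-j)D^*\bigr).
\]
Both coefficients are at most $2h\gamma=B/16$.

\begin{lemma}\label{value}
If a run returns, then the measure of its footprint is at least its value.
\end{lemma}

\begin{proof}
We use induction on $j$. A run of $P_0$ has value $0$. Consider a run of $P_j$ with $j\ge1$, and let $G$ be the measure of its footprint. Take $W$ and $D$ at the end of the loop. Let $V$ be the sum of the values of the runs it called, so that
\[
V=\gamma\bigl((j-1)W+(2h-j+1)D\bigr).
\]
Let $E$ be the weight of its own requests. This is $s_j$ in cases (a) and (b), and $(B+1)s_j$ in case (c). Since $D^*=D+E$,
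\begin{equation}\label{val}
v\le V+\gamma(W-D)+\frac{B}{16}E .
\end{equation}
The called runs have disjoint footprints, so $G\ge V$ by induction. By Lemma~\ref{weight}, each of them has value at most
\[
\frac B{16}\cdot8B^2s_{j-1}=\frac{s_j}2 .
\]
At most $B$ of them are last on their branches. So by Lemma~\ref{shared} and induction, at the end of the loop
\begin{equation}\label{sh}
\text{the shared blocks have total measure at least } V-\tfrac12Bs_j .
\end{equation}

In case (a) there are also at least $B$ private blocks, each of measure $s_j$. Hence $G\ge V+\frac12Bs_j$. Since $W\le8B^2s_j$, inequality \eqref{val} gives
\[
v\le V+\tfrac14Bs_j+\tfrac1{16}Bs_j\le G .
\]

In case (b) we have $W+D\ge4B^2s_j$ and $W<B^2s_j$. So $D-W>2B^2s_j$, and \eqref{val} gives
\[
v\le V-\tfrac1{16}Bs_j+\tfrac1{16}Bs_j=V\le G .
\]

In case (c), let $p$ be the new witness for a leaf extending the branch $\tau a$. Then $\tau a\preceq\Phi^{p\uh k_j}$. We claim that $p\uh k_j$ was not a shared block at the end of the loop. Otherwise some extension of it would be a witness for a leaf extending a different branch, contrary to \eqref{cons}. Again by \eqref{cons}, distinct leaves have distinct new witnesses. Each has length $k_0$, so together they determine a set of measure $W$. This set lies in the footprint and is disjoint from the blocks counted in \eqref{sh}. Therefore
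\[
G\ge V-\tfrac12Bs_j+W .
\]
Since $W\ge B^2s_j$, $\gamma\le\frac12$ and $B\ge4$, we have
\[
(1-\gamma)W\ge\tfrac12B^2s_j\ge\tfrac12Bs_j+\tfrac1{16}B(B+1)s_j .
\]
With \eqref{val} this gives $v\le G$.
\end{proof}

Suppose that the construction terminates. Then every run of $P_h$ has returned, and the total weight of $\mathcal R$ exceeds $32\cdot2^{-i}/B$. The value of a run of $P_h$ is its total weight multiplied by $\gamma h=B/32$. So by Lemma~\ref{value} the footprints of these runs have total measure greater than $2^{-i}$. They are disjoint subsets of $\{Y:\rho\preceq\Phi^Y\}$, and hence $\mu_\Phi(\rho)>2^{-i}$.

Thus, if $\mu_\Phi(\rho)\le2^{-i}$, the construction does not terminate. By Lemma~\ref{weight} it makes only finitely many calls, so some search for a witness, say for the leaf $x$, never ends. No request is made after that search begins. If a real $Y$ met all the requests in $\mathcal R$ on initial segments of $x$, then $Y\uh k_0$ would be a witness and the search would end. This proves property 3 and completes the proof of Theorem~\ref{game}.
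\end{proof}

\section{Logarithmic Redundancy}

We now convert requests into short descriptions. It will be important that the constant in the next lemma does not depend on the string $\rho$ above which we work.

\begin{lemma}\label{transfer}
Let $\Phi$ be a functional. Let $(S_r)_{r\ge2}$ be uniformly r.e.\ sets of strings, where the members of each $S_r$ are pairwise incomparable. Then there is a constant $c$ with the following property. For every $r\ge2$ and $\rho\in S_r$ there is $x\succeq\rho$ of length $|\rho|+\ell(r)$ such that, whenever $x\preceq\Phi^Y$,
\[
u(n)>K(x\uh n)+r-K(r)-c\qquad\text{for some $n$ with $|\rho|<n\le|x|$.}
\]
\end{lemma}

\begin{proof}
For each $r$, run the enumeration of Theorem~\ref{game} for all $\rho\in S_r$ and all $i\ge0$ such that $\mu_\Phi(\rho)>2^{-i-1}$. This is an r.e.\ condition on $\rho$ and $i$. Let $m_r(\sigma)$ be the total weight of all the resulting requests with first coordinate $\sigma$. For each $\rho$, the sum of $2^{-i}$ over these $i$ is at most $4\mu_\Phi(\rho)$. Hence
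\[
\sum_\sigma m_r(\sigma)\le40\cdot2^{-r}\sum_{\rho\in S_r}4\mu_\Phi(\rho)\le160\cdot2^{-r}.
\]
So the function $m(\sigma)=\sum_r2^{r-K(r)}m_r(\sigma)$ is left-r.e.\ and has a finite sum. By the Coding Theorem there is a $c$ such that every request $(\sigma,k)$ made for the parameter $r$ satisfies
\begin{equation}\label{kc}
K(\sigma)\le k-r+K(r)+c .
\end{equation}

Now fix $r$ and $\rho\in S_r$. If $\mu_\Phi(\rho)=0$, then no $Y$ has $\rho\preceq\Phi^Y$, and any $x$ of the right length will do. Otherwise choose $i\ge0$ with $2^{-i-1}<\mu_\Phi(\rho)\le2^{-i}$, and let $x$ be given by property 3 of Theorem~\ref{game}. Suppose that $x\preceq\Phi^Y$. Then $Y$ fails to meet some request $(x\uh n,k)$ with $|\rho|<n\le|x|$. This means that $u(n)>k$, and \eqref{kc} gives the result.
\end{proof}

The main theorem follows. It shows, moreover, that every real becomes hard to compress after a sparse set of its bits is changed.

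\begin{thm}\label{main}
For every real $Z$ there is a real $X\le_TZ\oplus\emptyset'$, agreeing with $Z$ outside a recursive set of density $0$, such that every code for $X$ satisfies
\[
u(n)\ge K(X\uh n)+\tfrac12\log n-2\log\log n\qquad\text{for infinitely many $n$.}
\]
\end{thm}

\begin{proof}
Write $g(n)=\frac12\log n-2\log\log n$ and $N_r=r^24^r$. We consider only $r=2^t$ with $t\ge3$. For these $r$ we have $\ell(r)\le8N_r/r\le N_r$. So the intervals $I_r=[N_r,N_r+\ell(r))$ are disjoint, and their union is a recursive set of density $0$. Outside this union we let $X$ agree with $Z$.

Let $(\Phi_t)$ be an effective list in which every functional appears infinitely often. Suppose that $r=2^t$ and that $X\uh N_r$ has been defined. Call an extension $x$ of $X\uh N_r$ of length $N_r+\ell(r)$ \emph{good} if, whenever $x\preceq\Phi_t^Y$, we have $u(n)\ge K(x\uh n)+g(n)$ for some $n$ with $N_r<n\le|x|$. Given the finitely many integers $K(x\uh n)+\lceil g(n)\rceil$, this is a $\Pi^0_1$ property of $x$. So $\emptyset'$ can decide it. If there is a good extension, let $X$ extend the first one. Otherwise copy $Z$ on $I_r$. Clearly $X\le_TZ\oplus\emptyset'$.

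Fix a functional $\Phi$, and apply Lemma~\ref{transfer} with $S_r=\{0,1\}^{N_r}$ to get a constant $c$. For $N_r<n\le2N_r$ we have $\frac12\log n\le r+\log r+\frac12$ and $\log n\ge2r$. Hence
\[
g(n)\le r-\log r .
\]
On the other hand, $K(r)\le2\log\log r+O(1)$ when $r$ is a power of $2$. So $r-K(r)-c\ge g(n)$ for all these $n$ once $t$ is large. Therefore a good extension exists for all large $t$ with $\Phi_t=\Phi$. If $\Phi^Y=X$, each such $t$ supplies an $n>N_r$ as required.
\end{proof}

Together with Theorem~\ref{upper}, this gives the order of the redundancy.

\begin{cor}\label{kappa}
Let $\kappa$ be the infimum of the numbers $a$ such that every real $X$ has a code with
\[
u(n)\le K(X\uh n)+a\log n+O(1).
\]
Then $\frac12\le\kappa\le1$. The same bounds hold if the oracles are required to be Martin-L\"of random.
\end{cor}

Taking $Z$ recursive in Theorem~\ref{main} gives a $\deltwo$ real with no optimal code. Changing a real on a recursive set of density $0$ preserves its effective Hausdorff and packing dimensions, so there are examples of every dimension. In particular there are examples of dimension $1$, although every Martin-L\"of random real is its own optimal code. Finally, monotone complexity is at most $K+O(1)$, so the lower bound also holds for it. Thus shortest monotone descriptions of the initial segments of a real cannot in general be chosen to extend one another, even up to an error of $o(\log n)$.

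\section{Bounded Complexity}

The examples above cannot be left-r.e., and they cannot be $K$-trivial. This follows from a standard Solovay test argument, of the kind used in \cite{bfl} and \cite{bd}. We include it for contrast and claim no novelty for it. Here $\Omega$ is the halting probability of the universal prefix-free machine.

\begin{prop}\label{triv}
If $X$ is left-r.e.\ or $K$-trivial, then $X$ has an optimal code with oracle $\Omega$.
\end{prop}

\begin{proof}
Suppose first that $X$ is left-r.e. Let $X_s$ be a lexicographically nondecreasing recursive approximation converging bitwise to $X$. Let $\Omega_s$ and $K_s$ be the usual approximations, with $K_s(\sigma)=\infty$ for $|\sigma|>s$. For each pair $(\sigma,k)$ we watch for two events, where strings are compared lexicographically:
\begin{enumerate}
\item[(i)] $K_s(\sigma)\le k$ and $X_s\uh|\sigma|\ge\sigma$;
\item[(ii)] $K_s(\sigma)\le k$ and $X_s\uh|\sigma|>\sigma$.
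\end{enumerate}
For each event, at the first stage $s$ at which it occurs we enumerate the interval $[\Omega_s,\Omega_s+2^{-k}]$. The total length of these intervals is at most $4\sum_\sigma2^{-K(\sigma)}\le4$. Since $\Omega$ is random, there is an $n_0$ such that $\Omega$ lies in no interval enumerated for a $\sigma$ with $|\sigma|\ge n_0$.

Let $t_k$ be the first stage with $\Omega_{t_k}\ge0.(\Omega\uh k)$. It is computable from $\Omega\uh k$, and $\Omega<\Omega_{t_k}+2^{-k}$. Hence, for $|\sigma|\ge n_0$, if either event ever occurs for $(\sigma,k)$, then it occurs before stage $t_k$.

To compute $X(m)$ for $m\ge n_0$, find the least $k$ for which some $\sigma\preceq X_{t_k}$ has $|\sigma|>m$ and $K_{t_k}(\sigma)\le k$, and output $\sigma(m)$. This $\sigma$ is an initial segment of $X$, since otherwise (ii) would first occur after stage $t_k$. For $n>m$, event (i) occurs for the pair $(X\uh n,K(X\uh n))$. So the search succeeds with $k\le K(X\uh n)$. Building in the first $n_0$ bits, we get $u(n)\le K(X\uh n)$.

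Now suppose that $X$ is $K$-trivial. By a theorem of Nies \cite{nies}, $X$ is truth-table reducible to some r.e.\ $K$-trivial set $C$. Let $f$ be a recursive function such that the reduction computes $X\uh n$ from $C\uh f(n)$. Composing it with the code for $C$ above gives a code for $X$ with
\[
u(n)\le K(C\uh f(n))\le K(n)+O(1)\le K(X\uh n)+O(1).\qedhere
\]
\end{proof}

This property of the $K$-trivials does not survive the passage to $\KT(\deltwo)$. The next theorem strengthens Herbert's cofinality theorem. As in \cite{bb} and \cite{herbert}, we keep the complexity low by withholding new information until the approximations to the relevant orders have settled. The waiting time may be very complex, which is why the constant in Lemma~\ref{transfer} had to be independent of $\rho$.

\begin{thm}\label{bounded}
For every real $Z$ there is a real $A\ge_TZ$ such that $A\in\KT(\deltwo)$ and $A$ has no optimal code.
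\end{thm}

\begin{proof}
Let $f_0,f_1,\dots$ list all the $\deltwo$ orders, and fix a recursive approximation $f_{j,s}$ to each $f_j$. The list need not be effective. For each $j$ and $b$ we enumerate a set $F_{j,b}$ as follows. The number $m$ enters it at the first stage $s\ge m$ such that $f_{j,s}(m')\le b$ for all $m'\le m$.

Since $f_j$ is nondecreasing, $F_{j,b}$ contains every $m$ with $f_j(m)\le b$. It is also finite. To see this, choose $m_0$ with $f_j(m_0)>b$ and a stage $s_0$ from which the approximation to $f_j(m_0)$ is correct. Then no $m\ge\max(m_0,s_0)$ enters $F_{j,b}$.

Let $t(e,b)$ be the last stage at which one of $F_{0,b},\dots,F_{e,b}$ receives an element, or $0$ if there is no such stage. For every $n>t(e,b)$ we have two facts:
\begin{enumerate}
\item $f_j(n)>b$ for all $j\le e$;
\item $t(e,b)$ is uniformly computable from $n$, $b$ and indices for the approximations to $f_0,\dots,f_e$.
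\end{enumerate}

We build $A$ as the union of strings $\rho_e$, starting from the empty string $\rho_0$. Let $(\Phi_e)$ list the functionals, each infinitely often. Given $\rho_e$, apply Lemma~\ref{transfer} to $\Phi_e$ and the sets
\[
S_r=\{\rho_e0^t1^r0:t\in\omega\}
\]
to get a constant $c$. Choose $r\ge2$ with $r-K(r)-c\ge e$, and put $L=r+\ell(r)+2$.

Next choose $b_e$ so large that, for every string $z$ of length $L$, the tuple consisting of $\rho_e$, $z$, $b_e$ and the indices for $f_0,\dots,f_e$ has complexity at most $b_e$. This is possible because that complexity is at most $2\log b_e$ plus a constant independent of $b_e$ and $z$.

Put $t_e=t(e,b_e)$. Let $x$ be the extension of $\rho_e0^{t_e}1^r0$ given by the lemma, and let $\rho_{e+1}$ be $x$ followed by the bit $Z(e)$. Thus $\rho_{e+1}=\rho_e0^{t_e}z_e$ for a string $z_e$ of length $L$. This completes the construction.

To see that $A\ge_TZ$, suppose that we have found $|\rho_e|$. The next run of ones in $A$ has length $r$. After it comes one zero, then $\ell(r)$ further bits, and then $Z(e)$. So we recover both $Z(e)$ and $|\rho_{e+1}|$.

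If $\Phi_e^Y=A$, then by the choice of $x$ there is an $n$ with $u(n)>K(A\uh n)+e$. Each functional appears infinitely often, so every code for $A$ has unbounded redundancy.

Finally, suppose that $|\rho_e|+t_e<n\le|\rho_{e+1}|+t_{e+1}$. Then $A\uh n$ is an initial segment of $\rho_e0^{t_e}z_e0^\omega$. By the second fact, it is computable from $n$ and the tuple above with $z=z_e$. Using the first fact as well, for every $j\le e$ we get
\[
K(A\uh n)\le K(n)+b_e+O(1)\le K(n)+f_j(n)+O(1),
\]
where the constants are absolute. For a fixed $j$ this covers all but finitely many $n$. Hence $A\in\KT(\deltwo)$.
\end{proof}

\section{Further Questions}

Corollary~\ref{kappa} leaves a factor of two between the bounds. The exponent in Theorem~\ref{game} comes from balancing the space the opponent wastes against the number of times he must store each leaf. A matching upper bound would have to strike this balance against arbitrary requests, including those that return to parts of the tree already visited.

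\begin{question}
Is $\kappa=\frac12$? That is, does every real $X$ have a code with $u(n)\le K(X\uh n)+(\frac12+\varepsilon)\log n+O(1)$ for each $\varepsilon>0$?
\end{question}

Theorem~\ref{bounded} gives unbounded redundancy in $\KT(\deltwo)$, but no rate of growth. Proposition~\ref{triv} may still have a $\deltwo$-bounded version.

\begin{question}
If $A\in\KT(\deltwo)$ and $f$ is a $\deltwo$ order, must $A$ have a code with $u(n)\le K(n)+f(n)+O(1)$?
\end{question}

Herbert also studied the smaller class $\LK(\deltwo)$ of reals that are low for $K$ up to every $\deltwo$ order. It is closed downwards in the Turing degrees, so Theorem~\ref{bounded} cannot hold for it as stated.

\begin{question}
Does every real in $\LK(\deltwo)$ have an optimal code?
\end{question}

\begin{thebibliography}{99}

\bibitem{bb} M. Baartse and G. Barmpalias. On the gap between trivial and nontrivial initial segment prefix-free complexity. \emph{Theory Comput. Syst.} 52 (2013).

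\bibitem{bd} G. Barmpalias and R. Downey. Kobayashi compressibility. \emph{Theoret. Comput. Sci.} 675 (2017).

\bibitem{bfl} G. Barmpalias, N. Fang and A. Lewis-Pye. Optimal asymptotic bounds on the oracle use in computations from Chaitin's Omega. \emph{J. Comput. System Sci.} 82 (2016).

\bibitem{blp} G. Barmpalias and A. Lewis-Pye. Compression of data streams down to their information content. \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{bl} G. Barmpalias and L. Liu. Martin-L\"of randomness and rK-reducibility. arXiv:2610.39174 (2026).

\bibitem{bs} G. Barmpalias and A. Shen. The Ku\v cera--G\'acs theorem revisited by Levin. \emph{Theoret. Comput. Sci.} 947 (2023).

\bibitem{day} A. Day. Increasing the gap between descriptional complexity and algorithmic probability. \emph{Trans. Amer. Math. Soc.} 363 (2011).

\bibitem{doty} D. Doty. Dimension extractors and optimal decompression. \emph{Theory Comput. Syst.} 43 (2008).

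\bibitem{dh} R. Downey and D. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{gacs83} P. G\'acs. On the relation between descriptional complexity and algorithmic probability. \emph{Theoret. Comput. Sci.} 22 (1983).

\bibitem{gacs86} P. G\'acs. Every sequence is reducible to a random one. \emph{Inform. and Control} 70 (1986).

\bibitem{herbert} I. Herbert. On reals with $\deltwo$-bounded complexity and compressive power. arXiv:1410.3615 (2014).

\bibitem{kucera} A. Ku\v cera. Measure, $\Pi^0_1$-classes and complete extensions of PA. In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, Springer, 1985.

\bibitem{nies} A. Nies. Lowness properties and randomness. \emph{Adv. Math.} 197 (2005).

\bibitem{ryabko} B. Ryabko. Noiseless coding of combinatorial sources, Hausdorff dimension, and Kolmogorov complexity. \emph{Problems Inform. Transmission} 22 (1986).

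\bibitem{suv} A. Shen, V. Uspensky and N. Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. American Mathematical Society, 2017.

\end{thebibliography}

\end{document}
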